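\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\kofr}{\mathrm{ko}^{\mathrm{fr}}}
\newcommand{\kspfr}{\mathrm{ksp}^{\mathrm{fr}}}
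\newcommand{\K}{\mathrm K}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\LL}{\mathrm L}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\s}{\mathrm s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ul}{\underline}

\title{The very effective cover of $\KO$ over arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over every scheme, the very effective cover of the hermitian $K$-theory spectrum $\KO$ is the framed suspension spectrum of the groupoid of non-degenerate symmetric bilinear bundles. This was known when $2$ is invertible. We also determine when the analogous statement for alternating bundles holds, and show that $\tilde f_n\KO$ is stable under base change if and only if $n\equiv 0,3 \pmod 4$.
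\end{abstract}

\maketitle

\section{Statement of results}

Fix a scheme $S$. Write $\Vect$, $\Bil$ and $\Alt$ for the presheaves of groupoids of vector bundles, of non-degenerate symmetric bilinear bundles, and of non-degenerate alternating bundles. Each carries framed transfers, and so has a framed suspension spectrum in $\SH(S)$ \cite{EHKSY1,Hoy,HJNY}. Extending results known for regular schemes over a field (see \cite{HJNY}), Bachmann \cite[Theorem 1.1]{Bac22} obtained equivalences
\[ \Sigma^\infty_\fr\Vect\simeq f_0\KGL \quad\text{and}\quad \Sigma^\infty_\fr\Bil\simeq \tilde f_0\KO. \]
The first requires $f_1H\Z=0$. The second requires in addition that $1/2\in S$ and $H\mathrm W_{\ge2}=0$. Bachmann--Elmanto--Morrow later removed both vanishing hypotheses \cite[Corollary 9.7 and \S10.3]{BEM}. This settles the case of $\KGL$, and leaves only the assumption $1/2\in S$ in the case of $\KO$.

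Calm\`es--Harpaz--Nardin have constructed $\KO$ over all schemes \cite{CHN}. Their spectrum is built from homotopy symmetric forms on perfect complexes. When $2$ is not a unit, the Grothendieck--Witt theory of such forms differs from that of the classical forms in $\Bil$. The comparison nevertheless holds with no hypothesis at all.

\begin{theorem}\label{thm:main}
Let $S$ be any scheme.
\begin{enumerate}
\item The canonical map
\[ \Sigma^\infty_\fr\Bil\to\tilde f_0\KO\in\SH(S) \]
is an equivalence of $\mathcal E_\infty$-rings.
\item The map $\tilde f_0\KO\to\tilde f_{-1}\KO$ is an equivalence, and $(\tilde f_0\KO)/\eta\simeq f_0\KGL$.
\end{enumerate}
\end{theorem}

The companion statement for $\Alt$, also proved in \cite{Bac22}, does depend on the prime $2$. Let $\cL$ be the cdh sheafification of $\LL^\s_{-2}$, the Witt group of skew-symmetric Poincar\'e complexes.

\begin{theorem}\label{thm:sharp}
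\begin{enumerate}
\item The canonical map
\[ \Sigma^\infty_\fr\Alt\to\tilde f_0\Sigma^{4,2}\KO\in\SH(S) \]
is an equivalence if and only if $\cL(X)=0$ for every affine scheme $X$ smooth over $S$. This holds if $1/2\in S$. For regular $S$, it holds if and only if $2$ is a nonzerodivisor in $\cO_S$.
\item The spectrum $\tilde f_n\KO$ is stable under arbitrary base change if and only if $n\equiv0,3\pmod 4$.
\end{enumerate}
\end{theorem}

\begin{remark}
Over fields of characteristic not $2$, Theorem \ref{thm:main}(2) is due to \cite{Bac17,ARO}. For schemes essentially smooth over a Dedekind scheme it is stated in \cite[\S4]{KRO}, along with a list of all very effective slices of $\KO$. We do not use that section, for two reasons (we refer to the arXiv version). Its reduction to fields uses that very effective covers commute with restriction to closed points, and we show that this fails for $\tilde f_2\KO$ along $\Spec(\F_2)\to\Spec(\Z)$. Also, the slices listed there in degrees $1$ and $2$ need to be modified in characteristic $2$. In that case skew-symmetric and symmetric forms coincide, so $\KO$ is $(4,2)$-periodic and Theorem \ref{thm:main}(2) gives $\tilde s_1\KO=0$.
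\end{remark}

\begin{example}
The forgetful map from finite oriented Gorenstein algebras to $\Bil$ is a motivic equivalence after group completion, whether or not $2$ is invertible \cite{HJNY}. Hence $\tilde f_0\KO\simeq\Sigma^\infty_\fr\mathrm{FGor}^{\mathrm{or}}$ over every scheme.
\end{example}

As in the last step of \cite{Bac22}, the Hopf map $\eta$ splits the problem into the known result for $\KGL$ and a statement about $\KW=\KO[\eta^{-1}]$. We treat the latter by truncating $\KW$ as a cdh sheaf. The key point is that $\LL^\s_{-1}$ vanishes on all valuation rings, and that this gap of one degree forces the truncation to be $\A^1$-invariant. The general method of combining left Kan extension, cdh sheafification and Milnor excision is taken from \cite{BEM,EHIK1}.

\subsection*{Notation}
We write $f_n$, $s_n$ for the effective covers and slices, and $\tilde f_n$, $\tilde s_n$ for the very effective ones. For $E\in\SH(S)$ and a qcqs $S$-scheme $X$, we let $E(X)$ be the spectrum of maps $\mathbf 1\to E_X$ in $\SH(X)$. The presheaf $X\mapsto E(X)$ is denoted by $\ul E$, and its restriction to smooth $S$-schemes by $\omega^\infty E$. Truncations are indexed homologically, and \emph{$n$-truncated} means that $\pi_i=0$ for $i>n$. A presheaf is \emph{finitary} if it takes cofiltered limits with affine transition maps to colimits. Presheaves on schemes of finite type are always extended finitarily. We put
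\[ \kgl=\Sigma^\infty_\fr\Vect,\qquad \kofr=\Sigma^\infty_\fr\Bil,\qquad \kspfr=\Sigma^\infty_\fr\Alt. \]

\section{Proofs}

We begin by listing the results on which the proofs rely. The superscripts $\gs$ and $\s$ refer to the genuine symmetric and the homotopy symmetric Poincar\'e structure, and $[m]$ to the $m$-fold shift.

\begin{enumerate}[(R1)]
\item For a commutative ring $R$ and $?\in\{\gs,\s\}$ there are natural fiber sequences
\[ \K(R)_{hC_2}\to\GW^{?,[m]}(R)\to\LL^{?,[m]}(R)\simeq\Sigma^m\LL^?(R), \]
where $\K$ is connective $K$-theory. The functor $\LL$ preserves filtered colimits and takes Poincar\'e--Verdier sequences to fiber sequences \cite{CDH2}. Moreover $\tau_{\ge0}\GW^\gs(R)\simeq\Bil(R)^\gp$ and $\tau_{\ge0}\GW^{\gs,[2]}(R)\simeq\Alt(R)^\gp$ \cite{HS}; see also \cite[\S1]{HL}.

\item Suppose a stable category has a bounded $t$-structure and a duality preserving the heart. Then $\LL^\s_n$ vanishes for odd $n$, and $\LL^\s_{2j}$ is the Witt group of $(-1)^j$-symmetric forms in the heart. If $R$ is coherent and its finitely presented modules have projective dimension $\le d$, then $\LL^\gs_n(R)\to\LL^\s_n(R)$ is bijective for $n\ge d-1$ and injective for $n=d-2$. See \cite[\S1.3]{CDH3}; the surgery argument there is given for categories with a bounded $t$-structure, here $\Perf(R)$, so that only finitely presented modules enter.

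\item The $\mathcal E_\infty$-rings $\KO$ and $\KW$ are stable under base change and $(8,4)$-periodic. The functors $R\mapsto(\Sigma^{2m,m}\KO)(R)$ and $R\mapsto(\Sigma^{2m,m}\KW)(R)$ are, compatibly with products, the $\A^1$-localizations of the Karoubi-localizing versions of $\GW^{\s,[m]}$ and $\LL^{\s,[m]}$. These versions agree with the ordinary ones on rings without negative $K$-groups. We have $\KO/\eta\simeq\KGL$ and $\KO[\eta^{-1}]\simeq\KW$. See \cite[\S8]{CHN}, \cite[Theorem 1.4]{HL} and \cite[Proposition 2.3]{KRO}.

\item The stacks $\Vect$, $\Bil$, $\Alt$ are smooth over $\Z$ with affine diagonal. Hence, as functors on algebras over any base ring, they and their group completions are left Kan extended from smooth algebras \cite[Appendix A]{EHKSY3}. Their framed suspension spectra are very effective and stable under base change \cite[Lemma 16]{Hoy}, \cite[\S7]{HJNY}.

\item Over every scheme, $\kgl\simeq f_0\KGL$ and $s_0\KGL\simeq H\Z$ \cite[Theorem 1.1(1)]{Bac22}, \cite[Corollary 9.7]{BEM}.

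\item For every $E$, the presheaf $\ul E$ is a finitary $\A^1$-invariant cdh sheaf \cite{Cis} satisfying Milnor excision \cite{EHIK2}. The stalks of a finitary cdh sheaf are its values on henselian valuation rings. Over a qcqs scheme of valuative dimension $d<\infty$, the cdh topos has homotopy dimension $\le d$, and equivalences are detected on henselian valuation rings of finite rank \cite[\S2.4]{EHIK1}. A finitary cdh sheaf of $0$-truncated spectra satisfies Milnor excision as soon as it does so for the squares
\begin{equation}\label{eq:milnor}
V=V_\fp\times_{\kappa(\fp)}V/\fp,
\end{equation}
where $\fp$ is a prime of a henselian valuation ring $V$ \cite[Theorem 3.3.4]{EHIK1}. All four rings in \eqref{eq:milnor} are henselian valuation rings.

\item Equivalences in $\SH(\Z)$ are detected over the prime fields \cite[Proposition B.3]{BH}. Let $k$ be a perfect field. Equivalences in $\SH(k)$ are detected by the spectra $(\Sigma^{n,n}E)(K)$, for $n\in\Z$ and $K/k$ finitely generated, and these spectra are connective if $E$ is very effective (Morel's connectivity theorem). The functor $\Omega^\infty$ is conservative on very effective spectra over $k$, and $F^\gp\to\Omega^\infty\Sigma^\infty_\fr F$ is the motivic localization map for every framed presheaf $F$ \cite[Theorem 3.5.14]{EHKSY1}.
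\end{enumerate}

\subsection*{Valuation rings}

For regular noetherian rings of finite dimension, $\LL^\s$ is $\A^1$-invariant by \cite[Theorem 6.3.1]{CHN}. We need this for valuation rings. We follow the same route, through d\'evissage.

\begin{lemma}\label{lem:htpy}
Let $V$ be a valuation ring and $R=V[t_1,\dots,t_r]$. Then $\LL^\s(R)\to\LL^\s(R[t])$ is an equivalence.
\end{lemma}

\begin{proof}
Passing to a filtered colimit, we may assume that $V$ has finite rank. Then $\Spec(R)$ is a noetherian space. Polynomial rings over $V$ are coherent of finite weak dimension \cite[Theorem 7.3.3]{Gla}. So over these rings and their localizations every finitely presented module is perfect, and the perfect complexes with a given support carry a bounded $t$-structure.

Let $\cN(R)$ be the category of perfect $R[s]$-complexes supported at $s=0$, with the duality $\Sigma\RHom_{R[s]}(-,R[s])$. On underlying $R$-complexes this duality is $\RHom_R(-,R)$. The Koszul complex $R[s]/s$ is a Poincar\'e object, and tensoring with it gives a Poincar\'e functor $\theta\colon\Perf(R)\to\cN(R)$. We first show that $\LL^\s(\theta)$ is an equivalence.

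\emph{Step 1: reduction to a local statement.}
For $Z\subset\Spec(R)$ closed, let $\theta_Z\colon\Perf_Z(R)\to\cN_Z(R)$ be the restriction of $\theta$ to objects supported on $Z$. We prove by noetherian induction that $\LL^\s(\theta_Z)$ is an equivalence. Let $\fp$ be a generic point of $Z$, and let $\fm$ be the maximal ideal of $O=R_\fp$. Consider the sequence
\[ \bigcup_{Z'\subset Z,\ \fp\notin Z'}\Perf_{Z'}(R)\to\Perf_Z(R)\to\Perf_\fm(O) \]
and its analogue for $\cN$. Write $Z=V(I)$ with $I$ finitely generated. A finitely presented $O$-module supported at $\fm$ extends to a finitely presented $R$-module supported on $Z$: take any finitely presented extension and divide by a high power of $I$. The same works for $\cN$, dividing also by a power of $s$. So these are Verdier sequences. Mapping spectra in the quotients are filtered colimits of one bounded above spectrum, along multiplication by elements outside $\fp$. Such colimits commute with homotopy fixed points, so the sequences are Poincar\'e--Verdier. By induction, it remains to treat $\Perf_\fm(O)\to\cN_\fm(O)$.

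\emph{Step 2: the local statement.}
Let $d$ be minimal with $H^d_I(O)\ne0$. Let $M\neq0$ be a finitely presented $O$-module supported at $\fm$, and let $P$ be its minimal free resolution, of length $p$. The complex $P\otimes R\Gamma_I(O)\simeq M$ has, in cohomological degree $d-p$, the cohomology
\[ \ker\big(P_p\otimes H^d_I(O)\to P_{p-1}\otimes H^d_I(O)\big). \]
This is nonzero, because the entries of the matrix generate a finitely generated ideal inside $\fm$, which acts locally nilpotently on $H^d_I(O)$. Hence $p=d$. It follows that $\RHom(M,O)\simeq\RHom(M,R\Gamma_I(O))$ is concentrated in cohomological degree $d$.

After a shift by $d$, the dualities on $\Perf_\fm(O)$ and $\cN_\fm(O)$ therefore preserve the hearts. By (R2) it suffices to compare the Witt groups of the hearts, on which $\theta$ is the inclusion of the modules killed by $s$. The map on Witt groups is injective, since forgetting $s$ gives a retraction. For surjectivity we use sublagrangian reduction, as in \cite{QSS}. If a non-degenerate form $M$ is killed by $s^n$ with $n\ge2$, then $s^{n-1}M$ is isotropic, with orthogonal $\ker(s^{n-1})$. So $M$ is Witt equivalent to $\ker(s^{n-1})/s^{n-1}M$, which is killed by $s^{n-1}$. We conclude by induction on $n$.

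\emph{Step 3: the projective line.}
Give $\Perf(\P^1_R)$ the duality with values in $\cO(-\infty)$. The sequence
\[ \Perf_\infty(\P^1_R)\to\Perf(\P^1_R)\to\Perf(R[t]) \]
is Poincar\'e--Verdier, by \cite[Proposition 4.2.8]{CHN} and because finitely presented modules extend. The middle term has trivial $L$-theory, since the complexes pulled back from $R$ form a Lagrangian subcategory (recall that $R\Gamma(\P^1_R,\cO(-1))=0$). The first term is $\cN(R)$, with $s=1/t$ and with duality shifted by $-1$. So the boundary map $\partial\colon\LL^\s_n(R[t])\to\LL^\s_n(\cN(R))$ is bijective.

Let $(X,q)$ be a Poincar\'e object over $R$. Its pullback to $R[t]$ extends to $X\otimes\cO(-\infty)$, with the tensor product of $q$ and the inclusion $\cO(-2\infty)\to\cO(-\infty)$ as a degenerate form. The boundary of this form is $X\otimes R[s]/s$. Thus the composite of $\LL^\s_n(R)\to\LL^\s_n(R[t])$ with $\partial$ is $\pm\theta$, which is bijective.
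\end{proof}

\begin{corollary}\label{cor:KOV}
For every valuation ring $V$ and every $m$, the maps $\GW^{\s,[m]}(V)\to(\Sigma^{2m,m}\KO)(V)$ and $\LL^{\s,[m]}(V)\to(\Sigma^{2m,m}\KW)(V)$ are equivalences.
\end{corollary}

\begin{proof}
The rings $V[t_1,\dots,t_r]$ have the same $K$-theory as $V$, and no negative $K$-groups \cite[Theorem 3.3]{KM}. Now combine Lemma \ref{lem:htpy} with (R1) and (R3).
\end{proof}

\begin{lemma}\label{lem:gap}
Let $V$ be a valuation ring with fraction field $K$.
\begin{enumerate}
\item $\LL^\s_{-1}(V)=0$.
\item $\LL^\s_{-2}(V)$ injects into $\LL^\s_{-2}(K)$. The latter group is $0$ if $\operatorname{char}K\ne2$, and is the Witt group $\mathrm W(K)$ if $\operatorname{char}K=2$.
\item If $V$ is the henselization of $\Z_{(2)}$, then $\LL^\s_1(V)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT$ be the kernel of $\Perf(V)\to\Perf(K)$. As in Step 1 above, this gives a Poincar\'e--Verdier sequence. The heart of $\cT$ consists of the finitely presented torsion modules, and it is preserved by $\Sigma\RHom(-,V)=\mathrm{Hom}(-,K/V)$. So (R2) yields exact sequences
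\[ 0\to\LL^\s_{2j}(V)\to\LL^\s_{2j}(K)\xrightarrow{\partial}\LL^\s_{2j-1}(\cT)\to\LL^\s_{2j-1}(V)\to0. \]
Here $\LL^\s_{2j-1}(\cT)$ is the Witt group of $(-1)^j$-symmetric linking forms, and $\partial$ takes a form to the discriminant form of an integral lattice in it. This proves (2). It also proves (3), since there $\LL^\s_2(K)=0$, while the skew-symmetric linking form on $V/2$ has odd length.

For (1), let $M\times M\to K/V$ be a non-degenerate symmetric linking form. Choose a minimal set of generators, giving a surjection $\Lambda=V^r\to M$ with kernel $N\subset\fm\Lambda$. Lift the Gram matrix to a symmetric matrix over $K$. This defines a form $g$ on $\Lambda\otimes K$. Put $\Lambda^\#=\{x\mid g(x,\Lambda)\subset V\}$. By non-degeneracy, $\Lambda\cap\Lambda^\#=N$.

If $x\in\Lambda^\#\setminus\Lambda$, then, as $V$ is a valuation ring, some $V$-multiple of $x$ lies in $\Lambda\setminus\fm\Lambda$. That multiple also lies in $\Lambda\cap\Lambda^\#=N$, which is absurd. Hence $\Lambda^\#=N$. So $g$ is non-degenerate, $N$ is an integral lattice with dual $\Lambda$, and $M=\Lambda/N$ is its discriminant form. Thus $\partial$ is surjective for $j=0$.
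\end{proof}

\begin{corollary}\label{cor:classical}
Let $V$ be a valuation ring. Then $\tau_{\ge0}\LL^\gs(V)\simeq\tau_{\ge0}\LL^\s(V)$, and the canonical maps
\[ \Bil(V)^\gp\to\tau_{\ge0}\GW^\s(V),\qquad \Alt(V)^\gp\to\GW^{\s,[2]}(V)\times_{\LL^{\s,[2]}(V)}\tau_{\ge2}\LL^{\s,[2]}(V) \]
are equivalences.
\end{corollary}

\begin{proof}
The first claim is (R2) with $d=1$. The same result and Lemma \ref{lem:gap}(1) give $\LL^\gs_{-1}(V)=0$. By (R1), $\LL^\gs_{-2}(V)$ is the quotient of $\pi_0\Alt(V)^\gp$ by the hyperbolic forms, which is zero as $V$ is local. Hence $\tau_{\ge0}\LL^{\gs,[m]}(V)\simeq\tau_{\ge m}\LL^{\s,[m]}(V)$ for $m=0,2$. Since $\K_{hC_2}$ is connective, (R1) gives
\[ \tau_{\ge0}\GW^{\gs,[m]}\simeq\GW^{\s,[m]}\times_{\LL^{\s,[m]}}\tau_{\ge0}\LL^{\gs,[m]}, \]
and both claims follow.
\end{proof}

\subsection*{Truncating $\KW$}

In the category of cdh sheaves of spectra on schemes of finite type over $\Z$, form the fiber sequence
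\[ \cA=\tau_{\ge0}\ul\KW\to\ul\KW\to\tau_{\le-1}\ul\KW=\cB. \]
By Corollary \ref{cor:KOV} and Lemma \ref{lem:gap}(1), for a henselian valuation ring $V$ we have
\[ \cA(V)=\tau_{\ge0}\LL^\s(V),\qquad\cB(V)=\tau_{\le-2}\LL^\s(V). \]
Consequently, for every qcqs scheme $X$,
\begin{equation}\label{eq:B}
\cB(X)\text{ is $(-2)$-truncated, and }\pi_{-2}\cB(X)=\cL(X).
\end{equation}

\begin{lemma}\label{lem:trunc}
The sheaves $\cA$ and $\cB$ satisfy Milnor excision and are $\A^1$-invariant. The sheaf $\Omega_\Gm\cA$ is connective.
\end{lemma}

\begin{proof}
The sheaf $\ul\KW$ takes \eqref{eq:milnor} to a cartesian square. As $\pi_{-1}\KW(V)=0$, the map $\pi_0\KW(V_\fp)\oplus\pi_0\KW(V/\fp)\to\pi_0\KW(\kappa(\fp))$ is onto. So the square stays cartesian after applying $\tau_{\ge0}$, and hence after applying $\tau_{\le-1}$. By (R6), $\cB$ satisfies Milnor excision, and therefore so does $\cA$.

For a sheaf $\mathcal F$ put $N\mathcal F(X)=\fib(\mathcal F(\A^1_X)\to\mathcal F(X))$. Since $N\ul\KW=0$, we have $N\cB\simeq\Sigma N\cA$. Let $V$ be a henselian valuation ring of rank $\le1$. Then $\A^1_V$ has valuative dimension $\le2$, so $\cA(\A^1_V)$ and its summand $N\cA(V)$ are $(-2)$-connective. Thus $N\cB(V)$ is $(-1)$-connective. It is also $(-2)$-truncated, by \eqref{eq:B}. Hence it is zero. Milnor excision for the product of \eqref{eq:milnor} with $\A^1$, and induction on the rank, give $N\cB(V)=0$ for all $V$ of finite rank. So $N\cB=0=N\cA$.

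Multiplication by $\eta$ identifies $\Omega_\Gm\ul\KW$ with $\ul\KW$. For a henselian valuation ring $V$, the exact sequence
\[ 0=\pi_0\Omega_\Gm\cB(V)\to\pi_{-1}\Omega_\Gm\cA(V)\to\pi_{-1}\KW(V)=0 \]
shows that $\Omega_\Gm\cA(V)$ is connective as soon as it is $(-1)$-connective. If $V$ has rank $\le1$, then $\cA(\P^1_V)$ is $(-2)$-connective, so $\Omega_\Gm\cA(V)\simeq\Sigma\Omega_{\P^1}\cA(V)$ is $(-1)$-connective. If $V$ has higher finite rank, then by Milnor excision and induction $\Omega_\Gm\cA(V)$ is a pullback of connective spectra, hence again $(-1)$-connective.
\end{proof}

\begin{proposition}\label{prop:kw}
There is an $\eta$-periodic spectrum $\kw\in\SH(\Z)$ with a map $\kw\to\KW$ that identifies $\ul{\Sigma^{n,n}\kw}$ with $\tau_{\ge0}\ul{\Sigma^{n,n}\KW}$ for every $n$. In particular $Q=\KW/\kw$ is $\eta$-periodic, and $Q(X)\simeq\cB(X)$ for all qcqs $X$.
\end{proposition}

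\begin{proof}
Let $\ul\SH$ be the category of $\Gm$-spectra in $\A^1$-invariant cdh sheaves of spectra on schemes of finite type over $\Z$. The colimit-preserving functor $\iota\colon\SH(\Z)\to\ul\SH$ with $\iota\Sigma^\infty_+Y=\Sigma^\infty_+Y$ is fully faithful, and $\iota E=(\ul{\Sigma^{n,n}E})_n$ \cite{Kha}. (This is formal for the Nisnevich topology, and the image consists of cdh sheaves by \cite{Cis}.)

Put $\cA_n=\tau_{\ge0}\ul{\Sigma^{n,n}\KW}$, so that $\cA_n\simeq\cA$ via $\eta^n$. By Lemma \ref{lem:trunc} and \eqref{eq:B}, the functor $\Omega_\Gm$ takes $\cA\to\ul\KW\to\cB$ to a fiber sequence whose first term is connective and whose last term is $(-1)$-truncated. So the bonding maps of $\iota\KW$ restrict to equivalences $\cA_n\simeq\Omega_\Gm\cA_{n+1}$. We obtain an object $\mathbf A=(\cA_n)_n\in\ul\SH$ with a map to $\iota\KW$.

It remains to see that $\mathbf A$ lies in the image of $\iota$. By Corollaries \ref{cor:KOV} and \ref{cor:classical}, $\cA$ is the cdh sheafification of
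\[ R\mapsto\tau_{\ge0}\LL^\gs(R)\simeq\cof\big((\Vect(R)^\gp)_{hC_2}\to\Bil(R)^\gp\big). \]
This functor is left Kan extended from smooth $\Z$-algebras, by (R4). So $\cA$ belongs to the localizing subcategory generated by the sheaves $\Sigma^\infty_+Y$ with $Y$ smooth over $\Z$. Therefore
\[ \mathbf A\simeq\operatorname*{colim}_n\Sigma^{-n,-n}\Sigma^\infty_\Gm\cA_n \]
is of the form $\iota\kw$. Finally, $\eta$ acts on the sheaves $\cA_n$ as the truncation of its action on $\KW$, hence invertibly.
\end{proof}

\subsection*{The comparison maps}

The following is the construction of \cite[Appendix A]{BW} and \cite[\S7]{HJNY}, carried out over $\Z$.

\begin{construction}\label{con:maps}
Let $U$ be the tautological alternating bundle on $H\P^1\simeq S^{4,2}$ \cite{ADF,PW}, and let $h$ be the trivial alternating plane. Put $\lambda=U-h\colon H\P^1\to\Alt^\gp$ and $\tilde\beta=\lambda\boxtimes\lambda\colon H\P^1\wedge H\P^1\to\Bil^\gp$. Let $c\colon\Bil^\gp\to\Omega^\infty\ul\KO$ be the tautological multiplicative map.

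The class $c(\tilde\beta)\in\pi_{8,4}\KO$ is a unit. Indeed, it is the periodicity class times some $u\in\GW_0(\Z)$. The ring map $\GW_0(\Z)\to\GW_0(\mathbb R)$ is bijective, and $u$ is a unit over $\mathbb R$ by \cite{PW}. So there are $\mathcal E_\infty$-maps
\[ \kofr[\tilde\beta^{-1}]\leftarrow(\Sigma^\infty\Bil^\gp)[\tilde\beta^{-1}]\to\KO. \]
The left map is an equivalence. Its target and its source are the spectrifications of the $S^{8,4}$-prespectrum $(L_{\mathrm{mot}}\Bil^\gp,L_{\mathrm{mot}}\Bil^\gp,\dots)$ with bonding maps $\tilde\beta$, formed with and without transfers respectively. Forgetting transfers commutes with $\Omega^{8,4}$ and filtered colimits, hence with spectrification. We obtain an $\mathcal E_\infty$-map
\[ \phi\colon\kofr\to\KO \]
whose restriction along $\Bil^\gp\to\Omega^\infty\kofr$ is $c$.

Tensoring with $\lambda$ gives a map $\kspfr\to\Sigma^{-4,-2}\kofr$. It also gives a map $\Sigma^{4,2}\KO\to\Sigma^{-4,-2}\KO$, which is an equivalence as $\tilde\beta$ is a unit. Combining these with $\phi$ yields
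\[ \psi\colon\kspfr\to\Sigma^{4,2}\KO, \]
whose restriction to $\Alt^\gp$ is the tautological map. Over other schemes, $\phi$ and $\psi$ are defined by base change; by (R4) they still restrict to the tautological maps. They induce the canonical maps of Theorems \ref{thm:main} and \ref{thm:sharp}.
\end{construction}

Over a field, such maps can be tested on valuation rings.

\begin{lemma}\label{lem:field}
Let $k$ be a perfect field, $F\in\{\Bil,\Alt\}$, and $\chi\colon\Sigma^\infty_\fr F\to E$ a map in $\SH(k)$. By \textup{(R4)}, the induced map $F^\gp\to\Omega^\infty E$ extends uniquely to a map $c\colon F^\gp\to\Omega^\infty\ul E$ of functors on all $k$-algebras. If $c$ is an equivalence on henselian valuation rings, then $\Sigma^\infty_\fr F\simeq\tilde f_0E$.
\end{lemma}

\begin{proof}
Put $e=\Sigma^\infty_\fr F$, and let $u\colon F^\gp\to\Omega^\infty\ul e$ be the extension of the unit map. Then $c\simeq\chi u$. By (R6), $c$ is a cdh-local equivalence and $\Omega^\infty\ul e$ is a cdh sheaf. So there is a map $\sigma\colon\Omega^\infty\ul E\to\Omega^\infty\ul e$ with $\sigma c\simeq u$. From $\chi\sigma c\simeq c$ we get $\chi\sigma\simeq\mathrm{id}$.

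Now restrict to smooth $k$-schemes. There $u$ is the motivic localization map, by (R7), so $\sigma\chi u\simeq u$ gives $\sigma\chi\simeq\mathrm{id}$. Thus $\Omega^\infty\chi$ is an equivalence, and we conclude by (R7).
\end{proof}

Since $\kofr$ is very effective and $\Omega^\infty Q\simeq*$, the map $\kofr\to\KW$ lifts to $\kw$. Since $\kofr/\eta$ is effective, the map $\kofr/\eta\to\KO/\eta\simeq\KGL$ lifts to $\kgl$.

\begin{proposition}\label{prop:eta}
The resulting maps $\kofr[\eta^{-1}]\to\kw$ and $\kofr/\eta\to\kgl$ in $\SH(\Z)$ are equivalences.
\end{proposition}

\begin{proof}
By (R7) we may pull back to a prime field $k$. Corollaries \ref{cor:KOV} and \ref{cor:classical} verify the hypothesis of Lemma \ref{lem:field} for $\phi$, so $\kofr\simeq\tilde f_0\KO$ over $k$. Hence for $K/k$ finitely generated,
\begin{equation}\label{eq:field}
(\Sigma^{-n,-n}\kofr)(K)\simeq\tau_{\ge0}\big((\Sigma^{-n,-n}\KO)(K)\big)\quad\text{for all }n\ge0.
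\end{equation}
Taking the colimit along $\eta$ gives $\kofr[\eta^{-1}](K)\simeq\tau_{\ge0}\KW(K)\simeq\kw(K)$. Both spectra are $\eta$-periodic, so the first map is an equivalence.

Let $D$ be the cofiber of the second map; it is effective. The last term of the cofiber sequence
\[ \KO(K)\xrightarrow{\eta}(\Sigma^{-1,-1}\KO)(K)\to(\Sigma^{-1,-1}\KGL)(K)\simeq\Sigma\K(K) \]
is $1$-connective, so this remains a cofiber sequence after applying $\tau_{\ge0}$. With \eqref{eq:field} this shows that $(\Sigma^{-1,-1}D)(K)=0$ for all $K$. Thus $f_1D=0$, and
\[ D\simeq s_0D\simeq\cof(s_0\kofr\to s_0\kgl\simeq H\Z). \]
The functor $\omega^\infty\colon\SH(k)\to\SH^{S^1}(k)$ is conservative on effective spectra, and it commutes with $s_0$ \cite[Theorems 7.1.1 and 9.0.3]{Lev}, \cite{BE}. We have $\omega^\infty H\Z\simeq\Z$, and the map $\kofr\to\kgl$ is unital. By (R7), $\omega^\infty\kofr$ is the motivic localization of the presheaf of spectra $\Bil^\gp$. So it suffices to show that the rank $\Bil^\gp\to\Z$ is an equivalence on $s_0$ in $\SH^{S^1}(k)$.

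Localize presheaves of spaces on smooth $k$-schemes at the motivic equivalences and the dense open immersions, and call the maps that become invertible \emph{birational equivalences}. They are stable under products and colimits. They are inverted by $s_0\Sigma^\infty_+$, by homotopy purity. Zariski-locally, $\Bil$ is $\coprod_nU_n/\mathrm{GL}_n$, where $U_n$ is the scheme of invertible symmetric $n\times n$ matrices. Each term $U_n\times\mathrm{GL}_n^j$ of the bar construction for $U_n/\mathrm{GL}_n$ is a nonempty open subscheme of an affine space, hence birationally contractible. So the rank $\Bil\to\mathbb N$ is a birational equivalence, and so are the induced maps $B^m\Bil\to B^m\mathbb N$ of iterated deloopings. As $\Bil^\gp\simeq\operatorname{colim}_m\Sigma^{-m}\Sigma^\infty B^m\Bil$, and likewise for $\Z$, the claim follows.
\end{proof}

\subsection*{Proofs of the theorems}

Recall that a map $e\to E$ with $e$ very effective exhibits $e$ as $\tilde f_0E$ if and only if its cofiber has contractible $\Omega^\infty$. By Zariski descent, this can be checked on affine schemes smooth over the base.

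\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C=\cof(\phi)\in\SH(\Z)$. By Proposition \ref{prop:eta},
\[ C/\eta\simeq\KGL/\kgl\quad\text{and}\quad C[\eta^{-1}]\simeq Q. \]
Let $X$ be any affine scheme. By (R5), $(\Sigma^{n,n}C/\eta)(X)=0$ for $n\le0$. So all maps in the sequence
\[ (\Sigma^{1,1}C)(X)\xrightarrow{\eta}C(X)\xrightarrow{\eta}(\Sigma^{-1,-1}C)(X)\xrightarrow{\eta}\cdots \]
are equivalences. The colimit is $Q(X)$, whence
\begin{equation}\label{eq:C}
(\Sigma^{1,1}C)(X)\simeq C(X)\simeq Q(X)\simeq\cB(X).
\end{equation}
By \eqref{eq:B}, $C(X)$ is $(-2)$-truncated and $(\Sigma^{2,1}C)(X)$ is $(-1)$-truncated. Thus $\Omega^\infty C_S$ and $\Omega^\infty\Sigma^{2,1}C_S$ are contractible for every scheme $S$. The first fact gives $\kofr\simeq\tilde f_0\KO$ over $S$, which is (1). The second gives $\Sigma^{2,1}\kofr\simeq\tilde f_0\Sigma^{2,1}\KO$, that is, $\kofr\simeq\tilde f_{-1}\KO$. The remaining assertion of (2) is the base change of $\kofr/\eta\simeq\kgl$, combined with (R5).
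\end{proof}

\begin{lemma}\label{lem:L}
Let $X$ be an affine scheme. If $1/2\in X$, or if $X$ is regular and $2$ is a nonzerodivisor, then $\cL(X)=0$. If $X$ is a nonempty $\F_2$-scheme, then $\cL(X)\neq0$.
\end{lemma}

\begin{proof}
A section of $\cL$ is zero if it vanishes on all henselian valuation rings over $X$. By Lemma \ref{lem:gap}(2), it is enough that it vanish on all residue fields $\kappa(x)$. This is automatic if $1/2\in X$. If $X$ is regular, a regular system of parameters at $x$ defines a valuation ring of the fraction field of $\cO_{X,x}$ that dominates $\cO_{X,x}$ and has residue field $\kappa(x)$. If $2$ is a nonzerodivisor, then $\cL$ vanishes on the henselization of this valuation ring, by Lemma \ref{lem:gap}(2). So every section vanishes at $\kappa(x)$. Over $\F_2$, the form $\langle1\rangle$ is skew-symmetric, and its class is nonzero at every residue field.
\end{proof}

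\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Put $\KO'=\fib(\KO\to Q)\simeq\KO\times_\KW\kw$. We have $(\Sigma^{4,2}Q)(X)\simeq\Sigma^2\cB(X)$, so by \eqref{eq:B}
\begin{equation}\label{eq:L}
\Omega^\infty(\Sigma^{4,2}Q)(X)\simeq\cL(X)
\end{equation}
is discrete. It vanishes for $X$ smooth over $\Z$, by Lemma \ref{lem:L}. Hence $\psi$ lifts to $\psi'\colon\kspfr\to\Sigma^{4,2}\KO'$ in $\SH(\Z)$. We claim that $\psi'$ induces $\kspfr\simeq f_0\Sigma^{4,2}\KO'$ over every affine scheme.

Let $C'=\KO'/\kofr\simeq\fib(C\to Q)$. Then $C'/\eta\simeq\KGL/\kgl$, and by Bott periodicity we have cofiber sequences
\[ \Sigma^{4,2}\kofr\to\Sigma^{4,2}\KO'\to\Sigma^{4,2}C',\qquad \KGL/\Sigma^{2,1}\kgl\to\Sigma^{4,2}C'\xrightarrow{\eta}\Sigma^{3,1}C'. \]
By \eqref{eq:C}, $f_0\Sigma^{3,1}C'=0$ over every affine scheme. The exact functor $f_0$ commutes with base change on effective spectra, and on $\KGL$ by (R5). So it commutes with base change on $\Sigma^{4,2}\KO'$. Moreover $f_0\Sigma^{4,2}\KO'$ is an extension of $s_0\KGL\simeq H\Z$ by $\Sigma^{4,2}\kofr$. It is therefore very effective, and equal to $\tilde f_0\Sigma^{4,2}\KO'$.

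By (R7) it now suffices to prove the claim over prime fields. For a henselian valuation ring $V$, Corollary \ref{cor:KOV} and Proposition \ref{prop:kw} give
\[ (\Sigma^{4,2}\KO')(V)\simeq\GW^{\s,[2]}(V)\times_{\LL^{\s,[2]}(V)}\tau_{\ge2}\LL^{\s,[2]}(V). \]
By \eqref{eq:L}, $\Omega^\infty$ of this spectrum is a union of components of $\Omega^\infty\GW^{\s,[2]}(V)$. So the map from $\Alt(V)^\gp$ induced by $\psi'$ is the equivalence of Corollary \ref{cor:classical}. Lemma \ref{lem:field} now proves the claim.

It follows that $\cof(\psi)(X)\simeq(\Sigma^{4,2}Q)(X)$ for all affine $X$. By \eqref{eq:L}, $\psi$ is the very effective cover over $S$ exactly when $\cL$ vanishes on affine schemes smooth over $S$. The other assertions follow from Lemma \ref{lem:L}. Note here that a regular scheme on which $2$ is a zero divisor has a nonempty open subscheme of characteristic $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
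By periodicity, only $n$ modulo $4$ matters. For $n=0,-1$ the claim follows from Theorem \ref{thm:main} and (R4). For $n=-2$, part (1) shows that $\psi$ is a very effective cover over $\Z$ but not over $\F_2$. So $\tilde f_{-2}\KO$ is not stable under base change.

Suppose finally that $\tilde f_1\KO$ were stable under base change. Put $E_n=(\tilde f_n\KO)[\eta^{-1}]\in\SH(\Z)$, and $Y=\cof(E_4\to E_1)$. Arguing as for \eqref{eq:field}, we find $E_n(K)\simeq\tau_{\ge n}\LL^\s(K)$ for $n=1,4$ and $K$ a finitely generated field. So the homotopy groups of $Y(K)$ are the groups $\LL^\s_i(K)$ with $1\le i\le3$. They vanish if $\operatorname{char}K\ne2$, and $\pi_1Y(\F_2)=0$. Hence $Y$ vanishes over $\Z[1/2]$, and by localization it is pushed forward from $\F_2$.

Let $V$ be the henselization of $\Z_{(2)}$. Then $\pi_1Y(V)=\pi_1Y(\F_2)=0$. Also $E_4(V)\simeq\Sigma^4\kw(V)$ is $4$-connective, by Theorem \ref{thm:main} and Propositions \ref{prop:eta} and \ref{prop:kw}. So $\pi_1E_1(V)=0$. On the other hand, $\tilde f_1\KO\to\KO$ induces an isomorphism on $\pi_{1+j,j}$ for $j\ge1$ over every \'etale $\Z$-algebra, and hence over $V$. Thus $\pi_1E_1(V)=\pi_1\KW(V)=\LL^\s_1(V)$. This group is nonzero by Lemma \ref{lem:gap}(3), a contradiction.
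\end{proof}

\end{document}
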